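\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tN}{\tilde N}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short proof of well-posedness]{A short proof of well-posedness for a degenerate
parabolic-hyperbolic PDE with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

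\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Biswas, Majee and Vallet on existence and
uniqueness of entropy solutions to degenerate parabolic-hyperbolic equations with multiplicative
L\'evy noise. The It\^o product rule allows the Kruzhkov constant in the entropy inequality to be
replaced by a real semimartingale. This leads to one comparison estimate, which gives both
uniqueness and the Cauchy property of the viscous approximations. The time variable is not doubled,
and neither anticipating integrals nor Young measures occur. The hypotheses are slightly weaker than
the original ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a stochastic basis $(\Omega,P,\mathcal F,\{\mathcal F_t\}_{t\ge0})$ with a complete,
right-continuous filtration, and a $\sigma$-finite measure space $(E,\mathcal E,m)$. Let $N$ be an
$\{\mathcal F_t\}$-Poisson random measure with intensity $m(dz)\,dt$, and put
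$\tN=N-m(dz)\,dt$. For an arbitrary $T>0$ we consider, on $\Pi_T=[0,T)\times\rd$, the problem
\begin{equation}\label{eq:main}
 du=\big(\Delta\phi(u)+\Div f(u)\big)\,dt+\int_E\eta(x,u;z)\,\tN(dz,dt),\qquad u(0,\cdot)=u_0 .
\end{equation}
The functions $\phi:\R\to\R$ and $f:\R\to\rd$ are Lipschitz. The function $\phi$ is non-decreasing
and may be constant on intervals, so shocks can form and an entropy condition is needed. For
$\eta=0$ the theory is due to Carrillo \cite{Car} and, in the anisotropic case, to Chen and Perthame
\cite{CP}.

\subsection{Earlier work on equations with Brownian noise}
Multiplicative noise obstructs Kruzhkov's method. When two solutions are compared at different
times, the later one enters the stochastic integral of the earlier one as an anticipating integrand.
Feng and Nualart \cite{FN} controlled this term by an additional entropy condition. Bauzet, Vallet
and Wittbold \cite{BVW1,BVW2} compared an entropy solution with a viscous solution instead, and
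passed to the limit with Young measures. Karlsen and Storr{\o}sten \cite{KS} allowed Malliavin
differentiable Kruzhkov constants. Dareiotis, Gerencs\'er and Gess \cite{DGG} kept the doubling of
time, through their $(\star)$-property, but replaced compactness by a stability estimate. The
kinetic theory \cite{DV,DHV,GH} compares solutions at equal times by the It\^o product rule. It
works with a different notion of solution, involving a defect measure and one-sided time limits of
kinetic functions.

\subsection{Earlier work on equations with L\'evy noise}
The case $\phi=0$ was settled by Biswas, Karlsen and Majee \cite{BKM}, and the well-posedness of
\eqref{eq:main} by Biswas, Majee and Vallet \cite{BMV}. In \cite{BMV} viscous solutions are built by
implicit time discretization, time and space are doubled, the anticipating term is handled by an
$L^\infty$ bound on a random field, and seven parameters are sent to zero. Convergence follows from
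the uniqueness of a Young measure-valued limit. The same method of comparison underlies the recent
work on $L^1$ data \cite{BM1} and on bounded domains \cite{BM2}. Continuous dependence is studied in
\cite{KMV}.

\subsection{Aim and plan of the paper}
We reprove the existence and uniqueness theorems of \cite{BMV}, for the same notion of solution and
without using any result of that paper. The main observation is the following. For a fixed constant
$k$, the entropy inequality says that
\[
 X_t=\int_{\rd}\beta(u(t,x)-k)\,\psi(x)\,dx
\]
is an explicit semimartingale minus an increasing process. Let $V$ be a real semimartingale and
$J\ge0$ a mollifier. In the product rule for $X_t\,J(V_t-k)$ the increasing process contributes with
a good sign, so it can be discarded without knowing anything else about it. Integration in $k$ gives
an entropy inequality in which $V_t$ takes the place of $k$ and the interaction of the two noises is
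already accounted for (Lemma~\ref{lem:key}). No limit in $J$ is needed, because $\beta*J$ is as good
an entropy as $\beta$. Taking for $V$ a mollified viscous solution, we obtain one estimate from
which both theorems follow. The viscous solutions themselves come from a Picard iteration.

Several ingredients are borrowed. The comparison with a mollified viscous solution and the factor
$J(V-k)$ come from \cite{BVW1,BVW2,BMV}, where they are combined with the doubling of time. The
product rule at equal times is the device of \cite{DV}. Multiplying by $J(V_t-k)$ and integrating in
$k$ is the classical way to prove the It\^o--Wentzell formula (see \cite{Kry}), and
Lemma~\ref{lem:key} is a one-sided version of that formula. The treatment of the parabolic
dissipation follows \cite{CP,BVW2}, the bound on the jump remainder adapts \cite{BKM}, and existence
through a Cauchy property is as in \cite{DGG}. The iteration is an instance of the method of near
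operators \cite{Cam}. Our contribution is to apply the product rule directly to the entropy
inequality, and to draw from it the short proof below.

Section~\ref{sec:frame} contains the definitions and the theorems. Section~\ref{sec:visc} solves the
viscous problem. Section~\ref{sec:exist} proves the comparison estimate and existence, and
Section~\ref{sec:uniq} deduces uniqueness. Two deterministic chain rules are proved in the Appendix.

\section{Technical framework and main results}\label{sec:frame}

For a Hilbert space $H$, let $N^2_\omega(0,T,H)$ be the space of predictable processes in
$L^2(\Omega\times(0,T);H)$. Processes that agree $P\otimes dt$-a.e.\ are identified. We write
$\|\cdot\|_2$ for the norm of $L^2(\rd)$, and $c_\phi,c_f$ for the Lipschitz constants of $\phi,f$.
We fix Borel representatives of the derivatives with $0\le\phi'\le c_\phi$ and $|f'|\le c_f$. Unless
stated otherwise, $C$ depends only on $d$, $T$ and the coefficients. An \emph{initial datum} is an
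$\mathcal F_0$-measurable $L^2(\rd)$-valued random variable $u_0$ with $\E\|u_0\|_2^2<\infty$.

From stochastic analysis we use the It\^o--L\'evy formula and isometry, integration by parts for
real semimartingales, and the stochastic Fubini theorem \cite{JS,PZ}. We also use the Sobolev chain
rule: if $v\in H^1_{\rm loc}$ and $F$ is Lipschitz, then $\nabla F(v)=F'(v)\nabla v$ a.e., and
$\nabla v=0$ a.e.\ on the preimage under $v$ of any null set.

\subsection{Entropy inequalities}
It is convenient to treat \eqref{eq:main} together with its viscous approximations. For
$\eps\in[0,1]$ put
\[
 \phi_\eps(r)=\phi(r)+\eps r,\qquad a_\eps=\sqrt{\phi'+\eps},\qquad
 G_\eps(r)=\int_0^ra_\eps(\xi)\,d\xi ,
\]
and let $(P_\eps)$ denote problem \eqref{eq:main} with $\phi_\eps$ in place of $\phi$. Thus $(P_0)$
is \eqref{eq:main}, and $G=G_0$ is the Kirchhoff function of $\phi$. For $\beta\in C^2(\R)$ define
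the fluxes $\zeta(r)=\int_0^r\beta'f'$ and $\nu(r)=\int_0^r\beta'a_\eps^2$, and set
\begin{align*}
 \D_\eps[u;\beta,\psi]&=\int_{\rd}\Big\{\nu(u)\Delta\psi-\zeta(u)\cdot\nabla\psi
   -\beta''(u)|\nabla G_\eps(u)|^2\psi\Big\}\,dx,\\
 R_\beta(r,p)&=\beta(r+p)-\beta(r)-p\beta'(r)=p^2\int_0^1(1-\theta)\beta''(r+\theta p)\,d\theta .
\end{align*}
Both expressions are linear in $\beta$. Adding constants to $\zeta$ or $\nu$ does not change
$\D_\eps$ when $\psi$ has compact support.

\begin{defi}[Stochastic entropy solution]\label{def}
A process $u\in N^2_\omega(0,T,L^2(\rd))$ is an entropy solution of $(P_\eps)$ if
\begin{enumerate}
\item $G_\eps(u)\in L^2(\Omega\times(0,T);H^1(\rd))$ and $\sup_{t\le T}\E\|u(t)\|_2^2<\infty$;
\item for every convex Lipschitz $\beta\in C^2(\R)$ with $\beta\ge0$ and every
$0\le\psi\in C_c^{1,2}([0,\infty)\times\rd)$, almost surely, with $\eta=\eta(x,u(t,x);z)$,
\begin{align}
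 0\le{}&\int_{\rd}\beta(u_0)\psi(0,x)\,dx+\int_{\Pi_T}\beta(u)\,\partial_t\psi\,dx\,dt
   +\int_0^T\D_\eps[u(t);\beta,\psi(t)]\,dt\notag\\
 &+\int_{\Pi_T}\int_ER_\beta(u,\eta)\,\psi\,m(dz)\,dx\,dt
   +\int_0^T\!\!\int_E\int_{\rd}\big(\beta(u+\eta)-\beta(u)\big)\psi\,dx\,\tN(dz,dt).\label{eq:ent}
\end{align}
\end{enumerate}
\end{defi}

For $\eps=0$ this is the definition of \cite{BMV}, with the Taylor integrals written in closed form.
If $\beta''$ is unbounded, the two nonnegative integrals containing it may be infinite. In that case
\eqref{eq:ent} is read with the dissipation $\int\beta''(u)|\nabla G_\eps(u)|^2\psi$ on the left.

Our assumptions are the following.
\begin{itemize}
\item[(A.1)] $\phi$ and $f$ are Lipschitz and vanish at $0$, and $\phi$ is non-decreasing.
\item[(A.2)] $\eta$ is measurable, and there are $K\ge0$ and nonnegative functions $g\in L^2(\rd)$,
$h\in L^2(E,m)$ such that, for all $x,y\in\rd$, $u,v\in\R$ and $z\in E$,
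\[
 |\eta(x,u;z)-\eta(y,v;z)|\le\big(|u-v|+K|x-y|\big)h(z),\qquad
 |\eta(x,u;z)|\le\big(g(x)+|u|\big)h(z).
\]
\item[(A.3)] Either $K=0$, or $\sqrt{\phi'}$ has a modulus of continuity $\omega_\phi$ with
$\omega_\phi(r)=o(r^{1/2})$ as $r\to0$.
\end{itemize}

\begin{rem}
The hypotheses of \cite{BMV} imply these. There the two bounds on $\eta$ are
$(\lambda^*|u-v|+K|x-y|)h_1(z)$ and $g(x)(1+|u|)h_2(z)$, with $\lambda^*<1$, $0\le h_1\le1$,
$h_1,h_2\in L^2(E,m)$ and $g\in L^2\cap L^\infty$. So (A.2) holds with
$h=h_1+(1+\|g\|_\infty)|h_2|$. If $\eta$ does not depend on $x$, one may take $K=0$. Otherwise
\cite{BMV} assumes $\omega_\phi(r)=o(r^{2/3})$. We need neither the restrictions $\lambda^*<1$,
$h_1\le1$ nor any structure on $E$. The exponent $1/2$ is the threshold known for Brownian noise;
see \cite{GH}.
\end{rem}

\begin{lem}\label{lem:reduce}
In Definition~\ref{def} it suffices to verify \eqref{eq:ent} when $\beta''$ is bounded.
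\end{lem}

\begin{proof}
Given $\beta$, let $\beta_n$ have the same value and slope at $0$, and $\beta_n''=\min(\beta'',n)$.
Since $\beta''\in L^1(\R)$, we have $\|\beta_n'-\beta'\|_\infty\le c_n:=\|\beta''-\beta_n''\|_{L^1}\to0$.
The entropy $\beta_n(r)+c_n\sqrt{1+r^2}$ is nonnegative and has bounded second derivative, so it
satisfies \eqref{eq:ent}. As $n\to\infty$, the contribution of $c_n\sqrt{1+r^2}$ vanishes, the two
integrals containing $\beta_n''$ converge monotonically, and the other terms converge in
$L^2(\Omega)$.
\end{proof}

We now fix the auxiliary functions. Let $\varrho_\delta$ be a standard mollifier on $\rd$, supported
in $\{|x|\le\delta\}$. For $\vartheta\in(0,1]$ let $J=J_\vartheta$ be a standard even mollifier on
$\R$, supported in $[-\vartheta/2,\vartheta/2]$, and put
\[
 \beta_\vartheta=|\cdot|*J,\qquad S=\beta_\vartheta*J .
\]
Both functions are smooth, even, convex and $1$-Lipschitz, and
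\begin{equation}\label{eq:S}
 |r|\le S(r)\le|r|+\vartheta,\qquad 0\le S''\le\frac C\vartheta\one_{[-\vartheta,\vartheta]},\qquad
 S'(r)=\operatorname{sign}r\quad\text{for }|r|\ge\vartheta .
\end{equation}
Since the data are only in $L^2$, we measure distances with the weight $w(x)=e^{-\sqrt{1+|x|^2}}$,
as in \cite{KS}. It satisfies $|\nabla w|+|\Delta w|\le Cw$, and $w(y)\le e\,w(x)$ for $|x-y|\le1$.

\begin{thm}[Existence]\label{thm:exist}
Assume {\rm(A.1)--(A.3)}. For every initial datum, \eqref{eq:main} has an entropy solution.
\end{thm}

\begin{thm}[Uniqueness]\label{thm:uniq}
Assume {\rm(A.1)--(A.3)}. The entropy solution of \eqref{eq:main} is unique. More precisely, entropy
solutions $u,\tilde u$ with initial data $u_0,\tilde u_0$ satisfy
\[
 \esssup_{t\le T}\E\int_{\rd}|u(t)-\tilde u(t)|\,w\,dx\le C\,\E\int_{\rd}|u_0-\tilde u_0|\,w\,dx .
\]
\end{thm}

\section{Existence of a weak solution for the viscous problem}\label{sec:visc}

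Throughout this section $\eps\in(0,1]$ and an initial datum $u_0$ are fixed.

\subsection{Construction by iteration}

\begin{prop}\label{prop:visc}
There is $v\in N^2_\omega(0,T,H^1(\rd))$ such that, in $H^{-1}(\rd)$ and for a.e.\ $(\omega,t)$,
\begin{equation}\label{eq:weak}
 v(t)=u_0+\int_0^t\big(\Delta\phi_\eps(v)+\Div f(v)\big)\,ds
 +\int_0^t\!\!\int_E\eta(\cdot,v;z)\,\tN(dz,ds).
\end{equation}
\end{prop}

\begin{proof}
Write $\phi_\eps(r)=cr+\varphi(r)$ with $c=c_\phi+\eps$ and $\varphi(r)=\phi(r)-c_\phi r$. Then
$|\varphi'|\le c_\phi<c$. For $v\in N^2_\omega(0,T,H^1)$ let $U=\Gamma v$ be the solution of the
linear heat equation
\begin{equation}\label{eq:lin}
 dU=\big(c\Delta U+\Delta\varphi(v)+\Div f(v)\big)\,dt+\int_E\eta(\cdot,v;z)\,\tN(dz,dt),
 \qquad U(0)=u_0 .
\end{equation}
In Fourier variables it is (the predictable version of)
\begin{align*}
 \widehat U(t,\xi)=e^{-c|\xi|^2t}\widehat{u_0}
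 &+\int_0^te^{-c|\xi|^2(t-s)}\big(-|\xi|^2\widehat{\varphi(v)}+i\xi\cdot\widehat{f(v)}\big)\,ds\\
 &+\int_0^t\!\!\int_Ee^{-c|\xi|^2(t-s)}\,\widehat{\eta(\cdot,v;z)}\,\tN(dz,ds).
\end{align*}
For $\lambda\ge1$ put $|||v|||^2=\E\int_0^Te^{-2\lambda t}\|v(t)\|_2^2\,dt$. On $(0,\infty)$ the
kernel $e^{-(\lambda+c|\xi|^2)t}$ has $L^1$ norm $(\lambda+c|\xi|^2)^{-1}$ and squared $L^2$ norm
$\frac12(\lambda+c|\xi|^2)^{-1}$. Apply Young's inequality in time to the first integral and the
isometry to the second, and use
\[
 \frac{|\xi|^2}{\lambda+c|\xi|^2}\le\frac1c,\qquad
 \frac{|\xi|}{\lambda+c|\xi|^2}\le\frac1{2\sqrt{c\lambda}} .
\]
By Plancherel's theorem and (A.2),
\begin{align*}
 |||\Gamma v-\Gamma\bar v|||&\le\Big(\frac{c_\phi}c+\frac{c_f}{2\sqrt{c\lambda}}
   +\frac{\|h\|_{L^2(m)}}{\sqrt{2\lambda}}\Big)|||v-\bar v|||,\\
 |||\nabla\Gamma v|||&\le\frac{c_\phi}c\,|||\nabla v|||+C_{\eps,u_0}\big(1+|||v|||\big).
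\end{align*}
Choose $\lambda$ so that the first factor is less than $1$. By the first inequality the iterates
$\Gamma^n0$ converge in $N^2_\omega(0,T,L^2)$ to some $v$. By the second they are bounded in
$N^2_\omega(0,T,H^1)$, so $v$ lies in that space. Passing to the limit in the integrated form of
\eqref{eq:lin}, in $L^2(\Omega\times(0,T);H^{-2})$, gives \eqref{eq:weak}.
\end{proof}

We call this process the \emph{viscous solution} and also denote it by $u_\eps$.

\subsection{\emph{A priori} bounds and the entropy inequality}
A superscript $\kappa$ denotes convolution in space with $\varrho_\kappa$. Put
\[
 b^\kappa=\big(\Delta\phi_\eps(v)+\Div f(v)\big)^\kappa,\qquad
 \eta^\kappa=\big(\eta(\cdot,v;z)\big)^\kappa .
\]
By \eqref{eq:weak}, for each $y\in\rd$ the process $v^\kappa(\cdot,y)$ agrees for a.e.\ $(\omega,t)$
with the real semimartingale
\begin{equation}\label{eq:Vk}
 V_t(y)=u_0^\kappa(y)+\int_0^tb^\kappa(s,y)\,ds+\int_0^t\!\!\int_E\eta^\kappa(s,y;z)\,\tN(dz,ds),
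\end{equation}
whose coefficients are square integrable. As $\kappa\to0$,
\begin{equation}\label{eq:conv}
 v^\kappa\to v\ \text{ in }L^2(\Omega\times(0,T);H^1),\qquad
 \eta^\kappa\to\eta(\cdot,v;\cdot)\ \text{ in }L^2(\Omega\times\Pi_T\times E).
\end{equation}

\begin{thm}\label{thm:visc}
The viscous solution is an entropy solution of $(P_\eps)$, and with $C$ independent of $\eps$,
\begin{equation}\label{eq:apriori}
 \sup_{t\le T}\E\|u_\eps(t)\|_2^2+\E\int_0^T\|\nabla G_\eps(u_\eps)\|_2^2\,dt
 \le C\big(1+\E\|u_0\|_2^2\big).
\end{equation}
\end{thm}

\begin{proof}
Compute $\E V_t(y)^2$ from \eqref{eq:Vk}, integrate in $y$ and let $\kappa\to0$. Since
$\int f(v)\cdot\nabla v\,dy=0$, we get for a.e.\ $t$
\[
 \E\|v(t)\|_2^2+2\,\E\int_0^t\|\nabla G_\eps(v)\|_2^2\,ds
 \le\E\|u_0\|_2^2+C\int_0^t\big(1+\E\|v(s)\|_2^2\big)\,ds .
\]
Gronwall's lemma gives \eqref{eq:apriori}, once $v$ is set equal to $0$ on a deterministic null set
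of times.

Now take $\beta,\psi$ as in Definition~\ref{def}, with $\beta''$ bounded. Apply the It\^o--L\'evy
formula to $\beta(V_t(y))\psi(t,y)$, discard the nonnegative value at time $T$, and integrate in
$y$:
\begin{align*}
 0\le{}&\int_{\rd}\beta(u_0^\kappa)\psi(0,y)\,dy
 +\int_{\Pi_T}\Big\{\beta(v^\kappa)\partial_t\psi+\beta'(v^\kappa)b^\kappa\psi
 +\int_ER_\beta(v^\kappa,\eta^\kappa)\psi\,m(dz)\Big\}\,dy\,dt\\
 &+\int_0^T\!\!\int_E\int_{\rd}\big(\beta(v^\kappa+\eta^\kappa)-\beta(v^\kappa)\big)\psi\,dy\,\tN(dz,dt).
\end{align*}
As $\kappa\to0$, each term converges in $L^1(\Omega)$ to its counterpart in \eqref{eq:ent}. For the
term with $b^\kappa$ this is Lemma~\ref{lem:drift}. For the two jump terms it follows from
\eqref{eq:conv}, dominated convergence and the isometry, because
$|R_\beta(r,p)|\le C_\beta p^2$ and $|\beta(r+p)-\beta(r)|\le C_\beta|p|$.
Lemma~\ref{lem:reduce} finishes the proof.
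\end{proof}

\section{Existence of an entropy solution}\label{sec:exist}

\subsection{A semimartingale in place of the Kruzhkov constant}
Let
\[
 V_t=V_0+\int_0^tb(s)\,ds+\int_0^t\!\!\int_E\sigma(s,z)\,\tN(dz,ds)
\]
be real-valued, where $V_0\in L^2(\Omega,\mathcal F_0)$, and $b\in L^2(\Omega\times(0,T))$ and
$\sigma\in L^2(\Omega\times(0,T)\times E)$ are predictable.

\begin{lem}\label{lem:key}
Let $u$ be an entropy solution of $(P_\eps)$, $\eps\in[0,1]$, and let $0\le\psi\in C_c^2(\rd)$. Then
for a.e.\ $t\in(0,T)$
\[
 \E\int_{\rd}S(u(t)-V_t)\,\psi\,dx\le\E\int_{\rd}S(u_0-V_0)\,\psi\,dx+\E\int_0^tH\,ds,
\]
where, with $\eta=\eta(x,u;z)$,
\[
 H=\D_\eps[u;S(\cdot-V),\psi]
 +\int_{\rd}\Big\{-b\,S'(u-V)+\int_ER_S(u-V,\eta-\sigma)\,m(dz)\Big\}\psi\,dx .
\]
\end{lem}

\begin{proof}
In this proof $\beta=\beta_\vartheta$, and constants may depend on $\vartheta$ and $\psi$.

\smallskip\noindent\emph{Step 1: the entropy inequality for a fixed constant.}
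For $k\in\R$ put
\begin{align*}
 X^k_t&=\int_{\rd}\beta(u(t)-k)\psi\,dx,\qquad
 p^k=\int_{\rd}\big(\beta(u+\eta-k)-\beta(u-k)\big)\psi\,dx,\\
 L^k&=\D_\eps[u;\beta(\cdot-k),\psi]+\int_{\rd}\int_ER_\beta(u-k,\eta)\psi\,m(dz)\,dx,\\
 Z^k_t&=\int_{\rd}\beta(u_0-k)\psi\,dx+\int_0^tL^k\,ds+\int_0^t\!\!\int_Ep^k\,\tN(dz,ds).
\end{align*}
Uniformly in $k$,
\begin{equation}\label{eq:Lp}
 |L^k|\le C\big(1+\|u\|_2^2+\|\nabla G_\eps(u)\|_2^2\big),\qquad
 |p^k|\le C\big(1+\|u\|_2\big)h(z).
\end{equation}
For $0\le\theta\in C_c^1([0,T))$, inequality \eqref{eq:ent} with the test function
$\theta(t)\psi(x)$ reads
\[
 0\le\theta(0)Z^k_0+\int_0^T\theta\,dZ^k+\int_0^T\theta'X^k\,dt=-\int_0^T\theta'\,(Z^k-X^k)\,dt .
\]
By separability this holds almost surely for all such $\theta$ at once. Hence $Z^k-X^k$ agrees for
a.e.\ $t$ with a nonnegative, non-decreasing, right-continuous function $A^k$ on $[0,T)$. The
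process $A^k_t=\lim_jj\int_t^{t+1/j}(Z^k-X^k)\,ds$ is adapted, because the filtration is
right-continuous. Therefore $\bar X^k=Z^k-A^k$ is a nonnegative c\`adl\`ag semimartingale, and
$\bar X^k_t=\bar X^k_{t-}=X^k_t$ for a.e.\ $(\omega,t)$.

\smallskip\noindent\emph{Step 2: the product rule.}
Let $Y^k_t=J(V_t-k)\ge0$ and $q^k=J(V_{s-}+\sigma-k)-J(V_{s-}-k)$. By the It\^o--L\'evy formula,
\[
 dY^k=\Big(bJ'(V-k)+\int_ER_J(V-k,\sigma)\,m(dz)\Big)ds+\int_Eq^k\,\tN(dz,ds).
\]
We drop the index $k$ for a moment. The two integration by parts formulas are
\begin{align*}
 Z_tY_t&=Z_0Y_0+\int_0^tZ_{s-}\,dY_s+\int_0^tY_{s-}\,dZ_s+\int_0^t\!\!\int_Epq\,N(dz,ds),\\
 A_tY_t&=A_0Y_0+\int_0^tA_{s-}\,dY_s+\int_{(0,t]}Y_s\,dA_s\ \ge\ \int_0^tA_{s-}\,dY_s .
\end{align*}
The second holds whether or not $A$ and $Y$ jump together. Subtracting, we find
\begin{equation}\label{eq:prod}
 \bar X_tY_t\le Z_0Y_0+\int_0^tH^k\,ds
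 +\int_0^t\!\!\int_E\big(\bar X_{s-}q+Y_{s-}p+pq\big)\,\tN(dz,ds),
\end{equation}
where
\[
 H^k=Y^kL^k+X^k\Big(bJ'(V-k)+\int_ER_J(V-k,\sigma)\,m(dz)\Big)+\int_Ep^kq^k\,m(dz).
\]

\smallskip\noindent\emph{Step 3: integration in $k$.}
Let $\tau_n=T\wedge\inf\{t<T:\bar X^0_t+|V_t|>n\}$. These stopping times do not depend on $k$, and
$\tau_n\uparrow T$. For a.e.\ $(\omega,s)$ with $s\le\tau_n$ we have $|V_s|\le n$ and
$X^k_s\le n+C|k|$. As $J$ is bounded and Lipschitz, the stochastic integral in \eqref{eq:prod},
stopped at $\tau_n$, is a square integrable martingale. So for each $k$ and a.e.\ $t$,
\begin{equation}\label{eq:stopped}
 \E\big[\one_{t<\tau_n}X^k_tY^k_t\big]\le\E\big[Z^k_0Y^k_0\big]+\E\int_0^{t\wedge\tau_n}H^k\,ds .
\end{equation}
We have $\int Y^k\,dk=1$ and $\int|q^k|\,dk\le C|\sigma|$. Moreover, for $|V|\le n$,
\[
 \int_\R(1+|k|)|J'(V-k)|\,dk\le C_n,\qquad\int_\R(1+|k|)|R_J(V-k,\sigma)|\,dk\le C_n\sigma^2 .
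\]
For the last bound use Taylor's formula if $|\sigma|\le1$, and estimate the three terms of $R_J$
separately if $|\sigma|>1$. Together with \eqref{eq:Lp}, these bounds give
$\E\int_0^{\tau_n}\int_\R|H^k|\,dk\,ds<\infty$. By Fubini's theorem we may thus integrate
\eqref{eq:stopped} in $k$, for a.e.\ $t$.

It remains to identify the integrals. Since $\int\beta(r-k)J(V-k)\,dk=S(r-V)$, linearity turns
$Y^k\D_\eps[u;\beta(\cdot-k),\psi]$ into $\D_\eps[u;S(\cdot-V),\psi]$, and $X^kbJ'(V-k)$ becomes
$-b\int S'(u-V)\psi\,dx$. The three remaining terms of $H^k$ add up to the integral, against
$\psi\,dx\,m(dz)$, of
\begin{align*}
 \beta(u+\eta-k)J(V+\sigma-k)&-\beta(u-k)J(V-k)\\
 &-\eta\,\beta'(u-k)J(V-k)-\sigma\,\beta(u-k)J'(V-k).
\end{align*}
The $k$-integral of this expression is $R_S(u-V,\eta-\sigma)$. Hence $\int H^k\,dk=H$, and
\[
 \E\Big[\one_{t<\tau_n}\int_{\rd}S(u(t)-V_t)\psi\,dx\Big]
 \le\E\int_{\rd}S(u_0-V_0)\psi\,dx+\E\int_0^{t\wedge\tau_n}H\,ds .
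\]
Since $S'$ and $S''$ are bounded, $H\in L^1(\Omega\times(0,T))$. Letting $n\to\infty$ proves the
lemma.
\end{proof}

\subsection{Comparison with a viscous solution}
All flux and diffusion terms will be expressed through one functional. For a bounded Borel function
$F(\xi,\mu)$ and $r,k\in\R$, put
\[
 Q[F](r,k)=\int_k^r\!\!\int_k^\xi S''(\xi-\mu)F(\xi,\mu)\,d\mu\,d\xi
 =\int_k^r\!\!\int_\mu^rS''(\xi-\mu)F(\xi,\mu)\,d\xi\,d\mu .
\]
Whatever the order of $r$ and $k$, this is the integral of $F$ against a nonnegative measure of mass
$S(r-k)-S(0)\le|r-k|$. The measure is carried by the pairs $(\xi,\mu)$ between $r$ and $k$ with
$|\xi-\mu|\le\vartheta$. For functions of one variable,
\begin{equation}\label{eq:Q1}
 Q[F(\xi)](r,k)=\int_k^rS'(\xi-k)F(\xi)\,d\xi,\qquad
 Q[F(\mu)](r,k)=\int_k^rS'(r-\mu)F(\mu)\,d\mu .
\end{equation}
The regularity of $\phi$ enters only through the number $\Lambda(\vartheta)\ge0$ defined by
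\[
 \Lambda(\vartheta)^2=\sup_{r,k}\frac{Q[(a_0(\xi)-a_0(\mu))^2](r,k)}{1+r^2+k^2}.
\]
Finally let $\Psi(x,y)=\varrho_\delta(x-y)w(y)$. Double integrals are over $\rd\times\rd$.

\begin{prop}\label{prop:comp}
Let $u$ be an entropy solution of $(P_{\eps'})$, $\eps'\in[0,1]$, with datum $u_0$. Let $v$ be the
viscous solution of $(P_\eps)$, $\eps\in(0,1]$, with datum $v_0$. For $\vartheta,\delta\in(0,1]$ put
\[
 \ell=\Lambda(\vartheta)+\sqrt\eps+\sqrt{\eps'},\qquad M=1+\E\int_{\Pi_T}(u^2+v^2)\,dx\,dt .
\]
Then for a.e.\ $t\in(0,T)$
\begin{align*}
 \E\iint|u(t,x)-v(t,y)|\,\Psi\,dx\,dy\le{}&C\,\E\iint|u_0(x)-v_0(y)|\,\Psi\,dx\,dy\\
 &+CM\Big(\frac\vartheta\delta+\frac{K^2\delta^2}\vartheta+\frac\ell\delta+\frac{\ell^2}{\delta^2}\Big).
\end{align*}
\end{prop}

\begin{proof}
We write $u=u(s,x)$ and $v=v(s,y)$. Set $I(t)=\E\iint S(u(t,x)-v(t,y))\Psi\,dx\,dy$, and let $I_0$
be the same quantity for the initial data.

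\smallskip\noindent\emph{Step 1: doubling the space variable.}
For fixed $y$ apply Lemma~\ref{lem:key} with $\psi=\Psi(\cdot,y)$ and with the semimartingale $V(y)$
of \eqref{eq:Vk}, which starts from $v_0^\kappa(y)$. Integrate in $y$ and let $\kappa\to0$ along a
sequence. We claim that the result is, for a.e.\ $t$,
\begin{equation}\label{eq:kato}
 I(t)\le I_0+\E\int_0^t(\mathcal H_1+\mathcal H_2)\,ds,
\end{equation}
where
\begin{align*}
 \mathcal H_1&=\int_{\rd}\D_{\eps'}[u;S(\cdot-v(y)),\Psi(\cdot,y)]\,dy
   +\int_{\rd}\D_\eps[v;S(u(x)-\cdot),\Psi(x,\cdot)]\,dx,\\
 \mathcal H_2&=\iint\int_ER_S\big(u-v,\eta(x,u;z)-\eta(y,v;z)\big)\,m(dz)\,\Psi\,dx\,dy .
\end{align*}
The terms $I(t)$ and $I_0$ are obtained because $S$ is Lipschitz. The first part of $\mathcal H_1$
is obtained by dominated convergence: $\D_{\eps'}[u;S(\cdot-k),\Psi(\cdot,y)]$ is continuous in $k$
and bounded by $C_{\vartheta,\delta}\,w(y)(1+\|u\|_2^2+\|\nabla G_{\eps'}(u)\|_2^2)$. The second part
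is the limit of $-\iint b^\kappa S'(u-v^\kappa)\Psi$. This follows from Lemma~\ref{lem:drift},
applied for fixed $(\omega,s,x)$ to $\beta=S(u(x)-\cdot)$, which also provides the integrable bound
$C_{\vartheta,\delta}\,w(x)(1+\|v\|_{H^1}^2)$. Finally $\mathcal H_2$ is obtained from
\eqref{eq:conv} and $|R_S(r,p)|\le C_\vartheta p^2$.

\smallskip\noindent\emph{Step 2: flux and diffusion.}
Let $\alpha=a_{\eps'}(\xi)$ and $\tilde\alpha=a_\eps(\mu)$, and evaluate every $Q[\,\cdot\,]$ at
$(u,v)$. By \eqref{eq:Q1}, the fluxes $\zeta,\nu$ in the first part of $\mathcal H_1$ equal
$Q[f'(\xi)]$ and $Q[\alpha^2]$, up to terms independent of $x$. Those in the second part equal
$Q[f'(\mu)]$ and $Q[\tilde\alpha^2]$, up to terms independent of $y$.

For the dissipation put $B(r,k)=\int_k^rS''(\xi-k)a_{\eps'}(\xi)\,d\xi$. This function is bounded,
and $Q[\alpha\tilde\alpha](r,k)=\int_k^rB(r,\mu)a_\eps(\mu)\,d\mu$. Lemma~\ref{lem:chain} in the
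variable $x$, and the Sobolev chain rule in the variable $y$, give
\[
 \nabla_xB(u,v)=S''(u-v)\nabla G_{\eps'}(u),\qquad
 \nabla_yQ[\alpha\tilde\alpha]=-B(u,v)\nabla G_\eps(v).
\]
Integrating by parts once in each variable, we get
\begin{align*}
 -\iint S''(u-v)\big(|\nabla G_{\eps'}(u)|^2+|\nabla G_\eps(v)|^2\big)\Psi
 &\le-2\iint S''(u-v)\nabla G_{\eps'}(u)\cdot\nabla G_\eps(v)\,\Psi\\
 &=2\iint Q[\alpha\tilde\alpha]\,\nabla_x\!\cdot\!\nabla_y\Psi .
\end{align*}
Therefore, with $\varrho_\delta$ and its derivatives evaluated at $x-y$, and $w$ at $y$,
\begin{align}
 \mathcal H_1\le{}&\iint\Big\{Q[\alpha^2]\Delta_x\Psi+2Q[\alpha\tilde\alpha]\nabla_x\!\cdot\!\nabla_y\Psi
 +Q[\tilde\alpha^2]\Delta_y\Psi-Q[f'(\xi)]\cdot\nabla_x\Psi-Q[f'(\mu)]\cdot\nabla_y\Psi\Big\}\notag\\
 ={}&\iint\Big\{Q[(\alpha-\tilde\alpha)^2]\,w\Delta\varrho_\delta
 +2Q[\tilde\alpha(\alpha-\tilde\alpha)]\,\nabla w\cdot\nabla\varrho_\delta
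 -Q[f'(\xi)-f'(\mu)]\cdot w\nabla\varrho_\delta\Big\}\notag\\
 &+\iint\Big\{Q[\tilde\alpha^2]\Delta w-Q[f'(\mu)]\cdot\nabla w\Big\}\varrho_\delta .\label{eq:H1}
\end{align}
The last integral is at most $C\iint|u-v|\Psi$. Next,
$|\alpha-\tilde\alpha|\le|a_0(\xi)-a_0(\mu)|+\sqrt\eps+\sqrt{\eps'}$ and $Q[1]\le1+u^2+v^2$. The
inequalities of Minkowski and Cauchy--Schwarz then give
\[
 Q[(\alpha-\tilde\alpha)^2]\le\ell^2(1+u^2+v^2),\qquad Q[|\alpha-\tilde\alpha|]\le\ell\,(1+u^2+v^2).
\]
By \eqref{eq:Q1},
\[
 \big|Q[f'(\xi)-f'(\mu)]\big|
 =\Big|\int_v^u\big(S'(\xi-v)-S'(u-\xi)\big)f'(\xi)\,d\xi\Big|\le2c_f\vartheta,
\]
because the difference of the two values of $S'$ is at most $1$ in modulus and vanishes unless $\xi$
is within $\vartheta$ of $u$ or $v$. Since $\|\nabla\varrho_\delta\|_{L^1}\le C/\delta$,
$\|\Delta\varrho_\delta\|_{L^1}\le C/\delta^2$ and $w\in L^1\cap L^\infty$, \eqref{eq:H1} yields
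\begin{equation}\label{eq:H1bound}
 \mathcal H_1\le C\iint|u-v|\Psi
 +C\big(1+\|u\|_2^2+\|v\|_2^2\big)\Big(\frac{\ell^2}{\delta^2}+\frac\ell\delta+\frac\vartheta\delta\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: the noise.}
Let $r=u-v$ and $p=\eta(x,u;z)-\eta(y,v;z)$. On the support of $\Psi$ we have
$|p|\le(|r|+K\delta)h(z)$. Suppose first that $h(z)\le\frac12$. If $R_S(r,p)\ne0$, then
$|r+\theta p|\le\vartheta$ for some $\theta\in[0,1]$. This forces $|r|\le2\vartheta+K\delta$, hence
$|p|\le2(\vartheta+K\delta)h$, and \eqref{eq:S} gives
$R_S(r,p)\le C(\vartheta+K\delta)^2h^2/\vartheta$. If instead $h(z)>\frac12$, then
$R_S(r,p)\le2|p|\le4(|r|+K\delta)h^2$. As $2K\delta\le\vartheta+K^2\delta^2/\vartheta$, the two
cases together give
\begin{equation}\label{eq:H2bound}
 \mathcal H_2\le C\iint|u-v|\Psi+C\Big(\vartheta+\frac{K^2\delta^2}\vartheta\Big).
\end{equation}
Insert \eqref{eq:H1bound} and \eqref{eq:H2bound} in \eqref{eq:kato}. The assertion follows from
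$|r|\le S(r)\le|r|+\vartheta$ and Gronwall's lemma.
\end{proof}

Assumption (A.3) is used only to choose $\delta$ in terms of $\vartheta$.

\begin{lem}\label{lem:param}
There is a choice $\delta=\delta(\vartheta)>0$ such that, as $\vartheta\to0$,
\[
 \delta+\frac{\vartheta+\Lambda(\vartheta)}\delta+\frac{K^2\delta^2}\vartheta\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Suppose $K>0$. Then $\Lambda(\vartheta)\le\sup_{r\le\vartheta}\omega_\phi(r)$, so
$\chi:=(\vartheta+\Lambda(\vartheta))/\sqrt\vartheta\to0$. With $\delta=\sqrt{\vartheta\chi}$ the two
quotients equal $\sqrt\chi$ and $K^2\chi$.

Suppose $K=0$. Then $\delta=\sqrt{\vartheta+\Lambda(\vartheta)}$ works, provided
$\Lambda(\vartheta)\to0$. To see this, distinguish whether or not $|r|,|k|\le n$ in the definition
of $\Lambda$:
\[
 \Lambda(\vartheta)^2\le2\sup_{|\theta|\le\vartheta}\int_{-n}^n|a_0(\xi)-a_0(\xi-\theta)|^2\,d\xi
 +\frac{2c_\phi}n .
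\]
Translations are continuous in $L^2_{\rm loc}$, so it suffices to let $\vartheta\to0$ and then
$n\to\infty$.
\end{proof}

\begin{cor}\label{cor}
For each initial datum $u_0$ there is a function $\gamma$, with $\gamma(\vartheta)\to0$ as
$\vartheta\to0$, for which the following holds for all small $\vartheta$. Let $u$ and $\tilde u$ be
entropy solutions of $(P_{\eps_1})$ and $(P_{\eps_2})$ with data $u_0$ and $\tilde u_0$, where
$0\le\eps_1,\eps_2\le\delta(\vartheta)^4$. Then
\[
 \esssup_{t\le T}\E\int_{\rd}|u(t)-\tilde u(t)|\,w\,dx\le C\,\E\int_{\rd}|u_0-\tilde u_0|\,w\,dx
 +\gamma(\vartheta)\Big(1+\E\int_{\Pi_T}(u^2+\tilde u^2)\,dx\,dt\Big).
\]
\end{cor}

\begin{proof}
Let $\delta=\delta(\vartheta)$, and let $v$ be the viscous solution with $\eps=\delta^4$ and datum
$u_0$. Its $L^2$ norm is bounded independently of $\vartheta$ by \eqref{eq:apriori}. Integrate
\[
 |u(t,x)-\tilde u(t,x)|\le|u(t,x)-v(t,y)|+|\tilde u(t,x)-v(t,y)|
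\]
against $\Psi$, noting that $e^{-1}w(x)\le\int\Psi(x,y)\,dy\le e\,w(x)$. Apply
Proposition~\ref{prop:comp} to both terms on the right. In both cases
$\ell\le\Lambda(\vartheta)+2\delta^2$, so the factor multiplying $M$ tends to $0$ by
Lemma~\ref{lem:param}. The initial terms add up to at most
\[
 C\,\E\int_{\rd}|u_0-\tilde u_0|\,w\,dx+C\,\E\iint|u_0(x)-u_0(y)|\,\Psi\,dx\,dy .
\]
The last integral tends to $0$ with $\delta$, since $w\in L^2$ and translations in $x$ are
continuous in $L^2(\Omega\times\rd)$.
\end{proof}

\subsection{The vanishing viscosity limit}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Theorem~\ref{thm:visc} and Corollary~\ref{cor}, the viscous solutions $u_\eps$ with datum $u_0$
are Cauchy in $L^1(\Omega\times(0,T);L^1(w\,dx))$ as $\eps\to0$. Let $u$ be their limit, which is
predictable. Choose $\eps_n\to0$ so that $u_n=u_{\eps_n}\to u$ a.e., and $u_n(t)\to u(t)$ in
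$L^1(w\,dx)$ for a.e.\ $(\omega,t)$. By \eqref{eq:apriori} and Fatou's lemma,
$\sup_t\E\|u(t)\|_2^2<\infty$, once $u$ is set equal to $0$ on a deterministic null set of times.
Since $|\nabla G(u_n)|\le|\nabla G_{\eps_n}(u_n)|$, the sequence $G(u_n)$ is bounded in
$L^2(\Omega\times(0,T);H^1)$, and so converges weakly there to $G(u)$. This proves part (1) of
Definition~\ref{def}.

Fix $\beta$ and $\psi$ as in part (2), with $\beta''$ bounded, and fix $\Omega'\in\mathcal F$. Write
\eqref{eq:ent} for $u_n$ and replace $G_{\eps_n}$ by $G$ in the dissipation, which preserves the
inequality. Multiply by $\one_{\Omega'}$ and take expectations. We pass to the limit term by term.
\begin{itemize}
\item The terms with $\beta$, $\zeta$ and $\nu$ converge, because these functions are Lipschitz and
the part of $\nu$ due to viscosity is $\eps_n(\beta-\beta(0))$.
\item The functions $\one_{\Omega'}\sqrt{\beta''(u_n)\psi}$ are uniformly bounded and converge a.e.
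Hence their products with $\nabla G(u_n)$ converge weakly in $L^2$ to
$\one_{\Omega'}\sqrt{\beta''(u)\psi}\,\nabla G(u)$. As in \cite{BMV}, weak lower semicontinuity of
the norm handles the dissipation.
\item For fixed $z$, the function $R_\beta(r,\eta(x,r;z))$ is continuous in $r$ and bounded by
$C_\beta(g(x)+|r|)h(z)$. By \eqref{eq:apriori} and Vitali's theorem,
$\E[\one_{\Omega'}\int_{\Pi_T}R_\beta(u_n,\eta(x,u_n;z))\psi]$ converges to the same expression for
$u$. It is bounded by a constant times $h(z)^2$, uniformly in $n$. So dominated convergence applies
to the integral over $E$.
\item The integrands $\int_{\rd}(\beta(u_n+\eta(x,u_n;z))-\beta(u_n))\psi\,dx$ converge for a.e.\
$(\omega,t,z)$ and are bounded in $L^2(\Omega\times(0,T)\times E)$. Hence they converge weakly in
that space. The stochastic integral is an isometry, so the stochastic integrals converge weakly in
$L^2(\Omega)$.
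\end{itemize}
Thus the right-hand side of \eqref{eq:ent} for $u$, with $\eps=0$, has a nonnegative integral over
every $\Omega'\in\mathcal F$. It is therefore nonnegative almost surely. By Lemma~\ref{lem:reduce},
$u$ is an entropy solution of \eqref{eq:main}.
\end{proof}

\section{Uniqueness of the entropy solution}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Corollary~\ref{cor} applies to any two entropy solutions of \eqref{eq:main}, with $\eps_1=\eps_2=0$.
Letting $\vartheta\to0$ gives the stated estimate. If $u_0=\tilde u_0$, it shows that $u=\tilde u$
a.e.\ on $\Omega\times\Pi_T$, because $w>0$.
\end{proof}

\appendix
\section{Two chain rules}

The first lemma is the chain rule of \cite{CP}, which is automatic for isotropic diffusion.

\begin{lem}\label{lem:chain}
Let $\eps\in[0,1]$, and let $u\in L^2(\rd)$ satisfy $G_\eps(u)\in H^1(\rd)$. For $\chi\in C_c^1(\R)$
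put $F(r)=\int_{-\infty}^r\chi(\xi)a_\eps(\xi)\,d\xi$. Then $\nabla F(u)=\chi(u)\nabla G_\eps(u)$ in
the sense of distributions.
\end{lem}

\begin{proof}
Since $G_\eps$ is non-decreasing, Fubini's theorem gives
\[
 F(u)=\int_\R\chi'(k)\big(G_\eps(u)-G_\eps(k)\big)^+\,dk .
\]
The gradient of $(G_\eps(u)-G_\eps(k))^+$ is $\one_{\{G_\eps(u)>G_\eps(k)\}}\nabla G_\eps(u)$. This
equals $\one_{\{u>k\}}\nabla G_\eps(u)$ a.e., because the two sets differ only within
$\{G_\eps(u)=G_\eps(k)\}$, where $\nabla G_\eps(u)=0$ a.e. Now integrate against $\chi'(k)\,dk$.
\end{proof}

\begin{lem}\label{lem:drift}
Let $v\in H^1(\rd)$ and $b^\kappa=(\Delta\phi_\eps(v)+\Div f(v))^\kappa$. Let $\psi\in C_c^2(\rd)$,
and let $\beta\in C^2(\R)$ have bounded first and second derivatives. Then
\[
 \lim_{\kappa\to0}\int_{\rd}\beta'(v^\kappa)\,b^\kappa\psi\,dy=\D_\eps[v;\beta,\psi].
\]
The integrals are bounded by $C\|\psi\|_{C^1}(1+\|v\|_{H^1}^2)$, where $C$ depends only on $c_\phi$,
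$c_f$, $\|\beta'\|_\infty$, $\|\beta''\|_\infty$ and the measure of the support of $\psi$.
\end{lem}

\begin{proof}
After an integration by parts, the integral equals
\[
 \int_{\rd}\Big\{-\beta''(v^\kappa)\nabla v^\kappa\cdot(\nabla\phi_\eps(v))^\kappa\psi
 -\beta'(v^\kappa)(\nabla\phi_\eps(v))^\kappa\cdot\nabla\psi
 +\beta'(v^\kappa)(\Div f(v))^\kappa\psi\Big\}\,dy,
\]
which gives the bound. The mollified derivatives converge in $L^2$, while $\beta'(v^\kappa)$ and
$\beta''(v^\kappa)$ are bounded and converge a.e. The limit is therefore
\[
 \int_{\rd}\Big\{-\beta''(v)|\nabla G_\eps(v)|^2\psi-\nabla\nu(v)\cdot\nabla\psi
 +\psi\Div\zeta(v)\Big\}\,dy=\D_\eps[v;\beta,\psi].\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVW1} C.~Bauzet, G.~Vallet and P.~Wittbold, The Cauchy problem for conservation laws with a
multiplicative stochastic perturbation, \emph{J. Hyperbolic Differ. Equ.} 9 (2012), 661--709.

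\bibitem{BVW2} C.~Bauzet, G.~Vallet and P.~Wittbold, A degenerate parabolic-hyperbolic Cauchy
problem with a stochastic force, \emph{J. Hyperbolic Differ. Equ.} 12 (2015), 501--533.

\bibitem{BM1} S.~R.~Behera and A.~K.~Majee, Renormalized stochastic entropy solution for degenerate
parabolic-hyperbolic equations with L\'evy noise, arXiv:2408.13528.

\bibitem{BM2} S.~R.~Behera and A.~K.~Majee, Homogeneous Dirichlet problem for degenerate
parabolic-hyperbolic PDE driven by L\'evy noise, arXiv:2408.13530.

\bibitem{BKM} I.~H.~Biswas, K.~H.~Karlsen and A.~K.~Majee, Conservation laws driven by L\'evy white
noise, \emph{J. Hyperbolic Differ. Equ.} 12 (2015), 581--654.

\bibitem{BMV} I.~H.~Biswas, A.~K.~Majee and G.~Vallet, On the Cauchy problem of a degenerate
parabolic-hyperbolic PDE with L\'evy noise, \emph{Adv. Nonlinear Anal.} 8 (2019), 809--844;
arXiv:1604.05009.

\bibitem{Cam} S.~Campanato, On the condition of nearness between operators, \emph{Ann. Mat. Pura
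Appl.} 167 (1994), 243--256.

\bibitem{Car} J.~Carrillo, Entropy solutions for nonlinear degenerate problems, \emph{Arch. Ration.
Mech. Anal.} 147 (1999), 269--361.

\bibitem{CP} G.-Q.~Chen and B.~Perthame, Well-posedness for non-isotropic degenerate
parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003),
645--668.

\bibitem{DGG} K.~Dareiotis, M.~Gerencs\'er and B.~Gess, Entropy solutions for stochastic porous
media equations, \emph{J. Differential Equations} 266 (2019), 3732--3763.

\bibitem{DHV} A.~Debussche, M.~Hofmanov\'a and J.~Vovelle, Degenerate parabolic stochastic partial
differential equations: quasilinear case, \emph{Ann. Probab.} 44 (2016), 1916--1955.

\bibitem{DV} A.~Debussche and J.~Vovelle, Scalar conservation laws with stochastic forcing,
\emph{J. Funct. Anal.} 259 (2010), 1014--1042.

\bibitem{FN} J.~Feng and D.~Nualart, Stochastic scalar conservation laws, \emph{J. Funct. Anal.} 255
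(2008), 313--373.

\bibitem{GH} B.~Gess and M.~Hofmanov\'a, Well-posedness and regularity for quasilinear degenerate
parabolic-hyperbolic SPDE, \emph{Ann. Probab.} 46 (2018), 2495--2544.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed.,
Springer, 2003.

\bibitem{KS} K.~H.~Karlsen and E.~B.~Storr{\o}sten, On stochastic conservation laws and Malliavin
calculus, \emph{J. Funct. Anal.} 272 (2017), 421--497.

\bibitem{KMV} U.~Koley, A.~K.~Majee and G.~Vallet, Continuous dependence estimate for a degenerate
parabolic-hyperbolic equation with L\'evy noise, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5
(2017), 145--191.

\bibitem{Kry} N.~V.~Krylov, On the It\^o--Wentzell formula for distribution-valued processes and
related topics, \emph{Probab. Theory Related Fields} 150 (2011), 295--319.

\bibitem{PZ} S.~Peszat and J.~Zabczyk, \emph{Stochastic Partial Differential Equations with L\'evy
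Noise}, Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
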